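\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\mathbf n}
\newcommand{\hd}{\dim_{\mathcal H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Multilinear estimates and configuration sets]{Multilinear estimates and $k$-point\\ configuration sets with nonempty interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
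We lower the Hausdorff dimension threshold of Greenleaf, Iosevich and Taylor for a $k$-point configuration set to have nonempty interior. Their partitions of the $k$ points into two groups are replaced by a $k$-linear $L^2$ estimate, which comes from a Brascamp--Lieb inequality on the conormal bundle of the incidence relation. For generic scalar configurations of $k$ points in $\R^d$, with $kd$ even, the threshold is $\frac d2+\frac1k$, and we show that it is sharp in this class. As an application, a compact planar set of dimension greater than $4/3$ determines an interval of triangle areas; the best previous threshold was $3/2$. We also treat perimeters and symplectic areas. Separate short arguments give the sharp thresholds for circumradii of triangles and for strongly pinned volumes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

By Steinhaus' theorem \cite{St20}, the differences of a set of positive Lebesgue measure fill out an open ball. For sets of measure zero, the model result of this kind is due to Mattila and Sj\"olin \cite{MS99}: the distances determined by a compact $E\subset\R^d$, $d\ge2$, fill out an interval once $\hd(E)>\frac{d+1}2$.

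Greenleaf, Iosevich and Taylor extended this to general two-point configurations in \cite{GIT21}, and to $k$-point configurations in \cite{GIT22}. Let $\Phi$ be a smooth $\R^p$-valued function on an open set $X\subset\R^{d_1}\times\cdots\times\R^{d_k}$, and for compact $E_i\subset\R^{d_i}$ put
\[
\Delta_\Phi(E_1,\dots,E_k):=\Phi\big(X\cap(E_1\times\cdots\times E_k)\big).
\]
They divide the variables into two groups, of total dimensions $d_L$ and $d_R$, so that each level set of $\Phi$ defines a linear Fourier integral operator (FIO). If the projections from its canonical relation drop rank by at most $l$, their main theorem \cite[Thm.~5.2]{GIT22} gives nonempty interior when
\begin{equation}\label{eqn old}
\sum_{i=1}^k\hd(E_i)>\max(d_L,d_R)+p+l.
\end{equation}
In \cite{GIT24} the partition is allowed to vary microlocally. The paper \cite{GIT22} closes by asking whether its thresholds are sharp, and whether multilinear estimates can lower them.

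The purpose of this paper is to prove such a multilinear estimate. Our main result, Thm.~\ref{thm kpoint}, replaces \eqref{eqn old} by
\begin{equation}\label{eqn new}
\sum_{i=1}^k\hd(E_i)>\frac{d_1+\cdots+d_k}2+p+\beta .
\end{equation}
Here $\beta\ge0$ is a {\it defect}, computed by linear algebra from the first and second derivatives of $\Phi$ (Def.~\ref{def defect}). The right side of \eqref{eqn new} never exceeds that of \eqref{eqn old}. When $\beta=0$, it is what \eqref{eqn old} would give for a nondegenerate partition into two exactly equal halves, although no such partition need exist. We begin with some concrete results.

\begin{theorem}\label{thm areas} (Areas, perimeters and circumradii of triangles) Let $E\subset\R^2$ be compact.

(i) If $\hd(E)>4/3$, then the set of areas
\[
\left\{\tfrac12\left|\det[x-z,\,y-z]\right| : x,y,z\in E\right\}
\]
contains an open interval.

(ii) If $\hd(E)>4/3$, then the set of perimeters of triangles with vertices in $E$ contains an open interval.

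(iii) If $\hd(E)>1$, then every positive number is the circumradius of a triangle with vertices in $E$.
\end{theorem}

For areas, the threshold in \cite[Thm.~1.1]{GIT22} is $5/3$. It was lowered to $3/2$ in \cite[Thm.~1.1(i)]{GIT24}, and Palsson and Psaromiligkos \cite[Thm.~1.6]{PP26} obtained $3/2$ with one vertex prescribed; see \cite{BFIOP26} for a recent account of the literature. For the weaker conclusion of positive Lebesgue measure, Shmerkin and Yavicoli \cite{SY23} proved the sharp threshold $1$. We do not know whether $1$ suffices in (i), and return to this in Sec.~\ref{sec comments}. In (iii), the threshold in \cite{GIT22} is again $5/3$, and a circle shows that $1$ is sharp.

Part (i) is the case $m=1$ of the next result. Let $\omega$ denote the standard symplectic form on $\R^{2m}$.

\begin{theorem}\label{thm symp} (Symplectic areas) If $E\subset\R^{2m}$ is compact and $\hd(E)>m+\frac13$, then $\{\omega(y-x,z-x):x,y,z\in E\}$ contains an open interval.
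\end{theorem}

A subset of a Lagrangian subspace shows that the threshold cannot be less than $m$. For the strongly pinned volumes of \cite{GIT22}, the analogous obstruction turns out to be the only one.

\begin{theorem}\label{thm volumes} (Strongly pinned volumes) Let $d\ge3$, and let $E\subset\R^d$ be compact with $\hd(E)>d-1$. Then, for every $x^0\in\R^d$,
\[
\left\{\left|\det[x^1-x^0,\dots,x^d-x^0]\right| : x^1,\dots,x^d\in E\right\}
\]
contains an open interval.
\end{theorem}

This is sharp, since $E$ and $x^0$ may lie in one hyperplane. The previous threshold was $d-1+\frac1d$ \cite[Thm.~1.2]{GIT22}. Without a prescribed vertex the result is in \cite{SY23}, and we adapt that proof. Thms.~\ref{thm areas}(iii) and \ref{thm volumes} are short consequences of classical ideas on slicing and projections, and do not use \eqref{eqn new}.

Finally, we show that \eqref{eqn new} cannot be improved in general. Call a scalar $\Phi$ {\it nondegenerate} at $x$ if $\nabla\Phi(x)\ne0$ and its defect at $x$ is zero.

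\begin{theorem}\label{thm generic} (Generic configurations and sharpness) Let $k,d\ge2$ with $kd$ even, and consider smooth $\Phi:(\R^d)^k\to\R$.

(i) Nondegeneracy at $x$ holds for an open dense set of values of the first and second derivatives of $\Phi$ at $x$.

(ii) If the $E_i\subset\R^d$ are compact, each with $\hd(E_i)>\frac d2+\frac1k$, and $\Phi$ is nondegenerate on $E_1\times\cdots\times E_k$, then $\Delta_\Phi(E_1,\dots,E_k)$ has nonempty interior.

(iii) There is an everywhere nondegenerate quadratic polynomial $\Phi$ such that, for every $s<\frac d2+\frac1k$, there are compact $E_i$ with $\hd(E_i)>s$ for which $\Delta_\Phi(E_1,\dots,E_k)$ has Lebesgue measure zero.
\end{theorem}

For odd $k$, \eqref{eqn old} gives at best $\frac d2+\frac{d+2}{2k}$ in place of $\frac d2+\frac1k$.

The tools behind \eqref{eqn new} are known. Wave packets were applied to FIOs by C\'ordoba and Fefferman \cite{CF78}, and a related decomposition was applied to multilinear oscillatory integrals by Gressman and Urheim \cite{GU19}. We use Maldague's form \cite{Mal22} of the Brascamp--Lieb inequalities of Bennett, Carbery, Christ and Tao \cite{BCCT10}. The passage to a curved manifold is by Guth's induction on scales \cite{Gu15}, as in \cite{BBFL18,Mal22}; nonlinear inequalities of this type go back to \cite{BCW05}. What appears to be new is their use on the conormal bundle, with one factor for each of the $k$ points.

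\section{Three-point configurations}\label{sec three}

For $k=3$ the defect has a simple description, which we give first. Throughout, $D_i\Phi$ is the differential of $\Phi$ in the variable $x^i\in\R^{d_i}$. For $\tau\in\R^p$, $\Phi^\tau_{ij}$ is the $d_i\times d_j$ matrix of second derivatives of $\tau\cdot\Phi$ in $x^i$ and $x^j$, so that $\Phi^\tau_{ji}=(\Phi^\tau_{ij})^T$. An {\it $s$-Frostman measure} is a compactly supported probability measure $\mu$ with $\mu(B(x,\delta))\le C\delta^s$ for all $x$ and $\delta>0$.

Let $k=3$, read indices modulo $3$, and fix $x\in X$ at which each $D_i\Phi$ is surjective. On the space
\[
H_x:=\{(w_1,w_2,w_3): D_1\Phi\,w_1=D_2\Phi\,w_2=D_3\Phi\,w_3\}
\]
consider the antisymmetric bilinear form
\[
\Omega_{x,\tau}(w',w):=\sum_{i=1}^3 w_i'\cdot\big(\Phi^\tau_{i,i+1}w_{i+1}-\Phi^\tau_{i,i-1}w_{i-1}\big).
\]
The orthogonal complement of $H_x$ consists of the vectors $(D_i\Phi^T\sigma_i)_{i}$ with $\sigma_i\in\R^p$ and $\sum\sigma_i=0$. Hence $w\in H_x$ is in the null space of $\Omega_{x,\tau}$ exactly when there are $\sigma_i\in\R^p$, necessarily unique, with
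\begin{equation}\label{eqn null}
\Phi^\tau_{i,i+1}w_{i+1}-\Phi^\tau_{i,i-1}w_{i-1}=D_i\Phi^T\sigma_i\quad(i=1,2,3),\qquad \sigma_1+\sigma_2+\sigma_3=0.
\end{equation}
Let $q(x)$ be the largest dimension of this null space for $\tau\ne0$. If $p=1$, it is enough to take $\tau=1$.

\begin{theorem}\label{thm threepoint}
Let $\mu_i$ be $s_i$-Frostman measures on $\R^{d_i}$, and let $x\in X\cap\prod_i\supp\mu_i$ be a point at which each $D_i\Phi$ is surjective. If
\[
s_1+s_2+s_3>\frac{d_1+d_2+d_3+q(x)}2+p,
\]
then $\Delta_\Phi(\supp\mu_1,\supp\mu_2,\supp\mu_3)$ has nonempty interior.
\end{theorem}

Thus, for three points in $\R^d$ and $q(x)=0$, the threshold is $\frac d2+\frac p3$, while \eqref{eqn old} gives at best $\frac{2d}3+\frac p3$. Thm.~\ref{thm threepoint} is a special case of Thm.~\ref{thm kpoint}, and is deduced from it in Sec.~\ref{subsec k3}.

\section{Background material}\label{sec background}

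\subsection{Frostman measures, projections and slices}

We refer to \cite{Mat95,Mat15} for the following facts. A compact $E\subset\R^d$ carries an $s$-Frostman measure $\mu$ whenever $0\le s<\hd(E)$. Then $\hd(\supp\mu)\ge s$, and
\begin{equation}\label{eqn frostman}
\int_{|\xi|\le R}|\widehat\mu(\xi)|^2\,d\xi\lesssim R^{d-s},\qquad R\ge1.
\end{equation}
If $s>2$, then \eqref{eqn frostman} and Cauchy--Schwarz give $\int|\widehat\mu(\xi)||\xi|^{1-d}d\xi<\infty$. In polar coordinates, this says that almost every projection of $\mu$ to a line has integrable Fourier transform, and so a continuous density. This is a result of Peres and Schlag \cite{PS00}:
\begin{equation}\label{eqn PS}
\hd(E)>2\ \Longrightarrow\ \{\theta\cdot x:x\in E\}\text{ has nonempty interior for a.e. }\theta\in\mathbb S^{d-1}.
\end{equation}
We also need the Marstrand--Mattila slicing theorem \cite[Ch.~10]{Mat95}: if $F\subset\R^m$ is compact and $1<s<\hd(F)$, then for a.e.\ $\theta\in\mathbb S^{m-1}$ the set of $c\in\R$ with $\hd(F\cap\{w:\theta\cdot w=c\})\ge s-1$ has positive measure.

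\subsection{Wave packets}\label{subsec packets}

Let $\varphi\in C_0^\infty(\R^n)$ be real, with $\|\varphi\|_2=1$, and let $r>0$. Define
\[
Wg(y,\zeta):=(2\pi r)^{-n/2}\int g(y+rw)\,\varphi(w)\,e^{-i\zeta\cdot w/r}\,dw,\qquad (y,\zeta)\in\R^{2n}.
\]
Plancherel's theorem in $\zeta$, followed by integration in $y$, shows that $W$ is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$. If $\varphi=\varphi_1\otimes\cdots\otimes\varphi_k$, and $W_i$ is the transform formed with $\varphi_i$, then $W(g_1\otimes\cdots\otimes g_k)=W_1g_1\otimes\cdots\otimes W_kg_k$.

\subsection{Brascamp--Lieb inequalities}

Let $\pi_i$ be the projection of $\R^{n_1}\times\cdots\times\R^{n_k}$ onto its $i$-th factor. For a linear subspace $\Lambda$ of the product, set
\begin{equation}\label{eqn beta}
\beta(\Lambda):=\max_{V\subset\Lambda}\Big(\dim V-\frac12\sum_{i=1}^k\dim\pi_iV\Big),
\end{equation}
the maximum being over all linear subspaces $V$, including $\{0\}$. We assume that no $\pi_i\Lambda$ is $\{0\}$. The following is \cite[Thm.~1]{Mal22} with all exponents equal to $1/2$.

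\begin{theorem}\label{thm mal}
There is a constant $C$, depending on $\Lambda$, such that
\[
\int_{\Lambda\cap B(0,T)}\prod_{i=1}^kG_i(\pi_iv)^{1/2}\,dv\le C\,T^{\beta(\Lambda)}\prod_{i=1}^k\Big(\int_{\pi_i\Lambda}G_i\Big)^{1/2}
\]
for all $T\ge1$ and all $G_i\ge0$ which are constant on the cubes of a fixed unit grid in $\pi_i\Lambda$.
\end{theorem}

We need a version for sets which are only nearly parallel to $\Lambda$. Write $n_*=\sum n_i$.

\begin{lemma}\label{lem BL}
There is a constant $C_\Lambda$ with the following property. Let $M\ge2$ and $j\ge0$ be integers, let $\rho=M^{-j}$, and let $\cN\subset\R^{n_*}$ be a measurable set of diameter at most $1$ such that
\begin{equation}\label{eqn flat}
\dist(z-z',\Lambda)\le M^{-1}|z-z'|+\rho\qquad\text{for all }z,z'\in\cN.
\end{equation}
Then, for all nonnegative $F_i\in L^2(\R^{n_i})$,
\[
\int_{\cN}\prod_{i=1}^kF_i(\pi_iz)\,dz\le 2^{n_*}\big(C_\Lambda M^{\beta(\Lambda)}\big)^j\rho^{n_*/2}\prod_{i=1}^k\|F_i\|_2 .
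\]
\end{lemma}

\begin{proof}
For a cube $Q=Q_1\times\cdots\times Q_k$ put $a(Q)=\prod_i\|F_i\|_{L^2(Q_i)}$. Let $S_l$ be the sum of $a(Q)$ over the half-open cubes of the grid $M^{-l}\Z^{n_*}$ which meet $\cN$. By Cauchy--Schwarz in each factor, the integral is at most $\rho^{n_*/2}S_j$. Also $S_0\le2^{n_*}\prod\|F_i\|_2$. It therefore suffices to prove $S_{l+1}\le C_\Lambda M^{\beta(\Lambda)}S_l$ for $l<j$.

Fix a cube $Q$ of side $M^{-l}$ containing a point $z^0\in\cN$. Move $z^0$ to the origin and dilate by $M^{l+1}$, so that the children of $Q$ become unit cubes. The numbers $\|F_i\|_{L^2(Q_i')}$ attached to the cubes are kept unchanged. Since $\rho\le M^{-l-1}$, \eqref{eqn flat} shows that $\cN\cap Q$ now lies within $\sqrt{n_*}+1$ of $\Lambda$. So, with $A=2\sqrt{n_*}+2$, each child $Q'$ meeting $\cN$ lies in a ball $B(v_{Q'},A)$, where $v_{Q'}\in\Lambda$ and $|v_{Q'}|\le AM$.

For $v\in\pi_i\Lambda$, let $g_i(v)$ be the sum of $\|F_i\|^2_{L^2(Q_i')}$ over the children $Q_i'$ of $Q_i$ contained in $B(v,A+1)$. Then $\prod_ig_i(\pi_iv)^{1/2}\ge a(Q')$ for $v\in\Lambda\cap B(v_{Q'},1)$, and these balls have bounded overlap. Let $G_i$ be the least majorant of $g_i$ which is constant on unit grid cubes. Each $Q_i'$ contributes to boundedly many of those cubes, so $\int G_i\lesssim\|F_i\|_{L^2(Q_i)}^2$. By Thm.~\ref{thm mal},
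\[
\sum_{Q'\subset Q,\ Q'\cap\cN\ne\emptyset}a(Q')\lesssim\int_{\Lambda\cap B(0,(A+1)M)}\prod_iG_i(\pi_iv)^{1/2}\,dv\lesssim M^{\beta(\Lambda)}a(Q),
\]
with constants independent of $M$, $l$ and $Q$. Now sum over $Q$.
\end{proof}

\section{Proofs of theorems on 3-point configurations}\label{sec proofs three}

\subsection{Areas and symplectic areas}

We prove Thm.~\ref{thm symp}. Thm.~\ref{thm areas}(i) follows on taking $m=1$, since $t\mapsto|t|/2$ preserves the property of containing an interval. Let
\[
\Phi(x^1,x^2,x^3)=\omega(x^2-x^1,x^3-x^1)=\omega(x^1,x^2)+\omega(x^2,x^3)+\omega(x^3,x^1),
\]
and let $\mu$ be an $s$-Frostman measure on $E$ with $s>m+\frac13$. If $\Phi$ vanished on $(\supp\mu)^3$, a translate of $\supp\mu$ would span an isotropic subspace, which has dimension at most $m$. So we can fix $x\in(\supp\mu)^3$ with $A:=\Phi(x)\ne0$.

Put $e_i=x^{i+1}-x^{i-1}$. Then $\omega(e_i,e_{i+1})=A$, and $D_i\Phi\,w_i=\omega(w_i,e_i)$, so each $D_i\Phi$ is surjective. With $\tau=1$, the system \eqref{eqn null} reads
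\[
w_{i+1}+w_{i-1}=\sigma_ie_i,\qquad\sigma_1+\sigma_2+\sigma_3=0.
\]
Solving, $2w_i=\sigma_{i+1}e_{i+1}+\sigma_{i-1}e_{i-1}-\sigma_ie_i$, and therefore
\[
2D_i\Phi\,w_i=A(\sigma_{i-1}-\sigma_{i+1}).
\]
These three numbers sum to zero. If $w\in H_x$ they are also equal, so they all vanish. Then the $\sigma_i$ are equal, hence zero, and $w=0$. Thus $q(x)=0$, and Thm.~\ref{thm threepoint} applies because $3s>3m+1$. \qed

\subsection{Perimeters}

For Thm.~\ref{thm areas}(ii), take $\mu$ as above with $s>4/3$. Its support contains three noncollinear points $x^1,x^2,x^3$, near which the perimeter $\Phi$ is smooth. Let $\ell_i$ and $\bn_i$ be the length and outward unit normal of the side opposite $x^i$. Let $\theta_i$ be the angle at $x^i$, and $c_i=\cot(\theta_i/2)>0$.

The gradient of $\Phi$ in $x^i$ points along the outward bisector and has length $2\cos(\theta_i/2)$, while $\bn_{i+1}+\bn_{i-1}$ has the same direction and length $2\sin(\theta_i/2)$. So, with $\tau=1$,
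\[
D_i\Phi^T=c_i(\bn_{i+1}+\bn_{i-1})\ne0,\qquad \Phi^\tau_{i,i\pm1}=-\ell_{i\mp1}^{-1}\,\bn_{i\mp1}\bn_{i\mp1}^T .
\]
Comparing coefficients of $\bn_{i-1}$ and $\bn_{i+1}$ in \eqref{eqn null}, and shifting indices, gives
\begin{equation}\label{eqn perim}
\bn_{i+1}\cdot w_i=-\sigma_{i-1}c_{i-1}\ell_{i+1},\qquad\bn_{i-1}\cdot w_i=\sigma_{i+1}c_{i+1}\ell_{i-1}.
\end{equation}
Setting $b_i=\ell_ic_{i+1}c_{i-1}>0$, we find $D_i\Phi\,w_i=\sigma_{i+1}b_{i-1}-\sigma_{i-1}b_{i+1}$. This is the $i$-th entry of the cross product $\sigma\times b$. If $w\in H_x$, then $\sigma\times b$ is a multiple of $(1,1,1)$ orthogonal to $b$, so it is zero. Thus $\sigma$ is a multiple of $b$, and $\sum\sigma_i=0$ forces $\sigma=0$. By \eqref{eqn perim}, $w=0$. Hence $q(x)=0$, and Thm.~\ref{thm threepoint} applies. \qed

\subsection{Circumradii}

For Thm.~\ref{thm areas}(iii), fix $\varrho>0$ and let $\lambda$ be normalized arc length on the circle of radius $\varrho$ about the origin. Since $|\widehat\lambda(\xi)|^2\lesssim|\xi|^{-1}$, every compactly supported finite measure $\mu'\ge0$ satisfies
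\[
\|\mu'*\lambda\|_2^2\lesssim\iint|x-y|^{-1}\,d\mu'(x)\,d\mu'(y).
\]
Let $\mu$ be an $s$-Frostman measure on $E$ with $s>1$, so that this integral is finite for $\mu'=\mu$.

Suppose that no circle of radius $\varrho$ contains three points of $E$. Tile the plane by half-open squares $Q$ of side $\epsilon$. The function $(\mu|_Q)*\lambda$ is supported on the centers of the circles of radius $\varrho$ which meet $E\cap\overline Q$. Each point therefore lies in at most $8$ of these supports, and
\[
\|\mu*\lambda\|_2^2\le8\sum_Q\|(\mu|_Q)*\lambda\|_2^2\lesssim\iint_{|x-y|\le2\epsilon}|x-y|^{-1}\,d\mu(x)\,d\mu(y).
\]
The right side tends to $0$ with $\epsilon$. This is impossible, since $\mu*\lambda$ has total mass $1$. \qed

\section{$k$-point configuration sets, general $k$}\label{sec general}

Write $n=d_1+\cdots+d_k$. Where $D\Phi$ has rank $p$, the conormal bundle of a level set $\{\Phi=t\}$ is parametrized by the restriction to $\{\Phi(x)=t\}$ of
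\[
\Gamma(x,\tau):=(x,D\Phi(x)^T\tau)\in\R^n\times\R^n .
\]
Group each $x^i$ with its dual variable, so that $\R^n\times\R^n=\R^{2d_1}\times\cdots\times\R^{2d_k}$. The tangent space to the conormal bundle at $\Gamma(x,\tau)$ is the $n$-dimensional space
\[
\Lambda_{x,\tau}:=D\Gamma(x,\tau)\big\{(u,\sigma)\in\R^n\times\R^p:D\Phi(x)u=0\big\}.
\]
Since $D\Gamma$ is injective, we may use $(u,\sigma)$ as coordinates on $\Lambda_{x,\tau}$, and then
\begin{equation}\label{eqn pi}
\pi_i(u,\sigma)=\Big(u_i,\ D_i\Phi^T\sigma+\sum_{j=1}^k\Phi^\tau_{ij}u_j\Big).
\end{equation}
No $\pi_i$ vanishes identically: vary $\sigma$ if $D_i\Phi\ne0$, and $u_i$ otherwise.

\begin{definition}\label{def defect}
The {\it defect} of $\Phi$ at $x$ is $\beta_\Phi(x):=\max_{\tau\ne0}\beta(\Lambda_{x,\tau})$, with $\beta$ as in \eqref{eqn beta}.
\end{definition}

Replacing $\tau$ by a nonzero multiple does not change $\beta(\Lambda_{x,\tau})$. The defect is also unchanged by diffeomorphisms of the separate factors $\R^{d_i}$ and of the target, so the following local result applies equally on manifolds.

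\begin{theorem}\label{thm kpoint}
(i) Let $\mu_i$ be $s_i$-Frostman measures on $\R^{d_i}$, and let $x^0\in X\cap\prod_i\supp\mu_i$ be a point at which $D\Phi$ has rank $p$. If
\[
\sum_{i=1}^ks_i>\frac n2+p+\beta_\Phi(x^0),
\]
then $\Delta_\Phi(\supp\mu_1,\dots,\supp\mu_k)$ has nonempty interior.

(ii) In particular, let $E_i\subset\R^{d_i}$ be nonempty compact sets with $\prod_iE_i\subset X$. Suppose that $D\Phi$ has rank $p$ and $\beta_\Phi\le\beta$ at every point of $\prod_iE_i$. If \eqref{eqn new} holds, then $\Delta_\Phi(E_1,\dots,E_k)$ has nonempty interior.
\end{theorem}

\subsection{The multilinear estimate}

For $\chi\in C_0^\infty(X)$, $\psi\in C_0^\infty(\R^p)$, $R\ge1$ and $t\in\R^p$, put
\[
K_{R,t}(x):=\chi(x)\int_{\R^p}e^{i\tau\cdot(\Phi(x)-t)}\,\psi(\tau/R)\,d\tau .
\]

\begin{proposition}\label{prop main}
Suppose that $D\Phi(x^0)$ has rank $p$. Let $\beta=\beta_\Phi(x^0)$ and $0<\epsilon<1$. There is an open ball $U$ about $x^0$, with $\overline U\subset X$, such that if $\chi\in C_0^\infty(U)$ and $\psi$ is supported in $\{\frac12\le|\tau|\le2\}$, then
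\begin{equation}\label{eqn main}
\Big|\int K_{R,t}(x)\prod_{i=1}^kf_i(x^i)\,dx\Big|\le C\,R^{\frac{2p-n}4+\frac\beta2+\epsilon}\prod_{i=1}^k\|f_i\|_2 ,
\end{equation}
with $C$ independent of $R$, $t$ and the $f_i\in L^2(\R^{d_i})$.
\end{proposition}

\begin{proof}
Put $\kappa=\epsilon/(n+1)$.

{\it Step 1: localization.} Fix $\tau^0$ with $\frac12\le|\tau^0|\le2$, and let $\Lambda=\Lambda_{x^0,\tau^0}$. Choose an integer $M\ge2$ with $M^\kappa\ge C_\Lambda$, where $C_\Lambda$ is from Lemma~\ref{lem BL}. We claim that there are an open ball $U$ about $x^0$ and a closed ball $B$ about $\tau^0$ such that, for $a=(y,\tau)$ and $a'=(y',\tau')$ in $U\times B$,
\begin{equation}\label{eqn almost flat}
\dist\big(\Gamma(a)-\Gamma(a'),\Lambda\big)\le M^{-1}|\Gamma(a)-\Gamma(a')|+C_0|\Phi(y)-\Phi(y')|.
\end{equation}

Let $L=D\Gamma(x^0,\tau^0)$, $P=D\Phi(x^0)$ and $h=a-a'=(u,\sigma)$. Given $\eta>0$, for small enough balls we have
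\[
|\Gamma(a)-\Gamma(a')-Lh|\le\eta|h|,\qquad|\Phi(y)-\Phi(y')-Pu|\le\eta|h|.
\]
By the definition of $\Lambda$, $\dist(Lh,\Lambda)\le C_0|Pu|$ with $C_0$ depending only on $L$ and $P$. So the left side of \eqref{eqn almost flat} is at most $(1+C_0)\eta|h|+C_0|\Phi(y)-\Phi(y')|$. Since $L$ is injective, $|h|\lesssim|\Gamma(a)-\Gamma(a')|$ for small $\eta$, and the claim follows on taking $\eta$ small in terms of $M$.

Shrinking the balls, we may also assume that $\overline U\subset X$, that $D\Phi$ has rank $p$ on $\overline U$, and that $\Gamma(U\times B)$ has diameter at most $\frac12$. Cover the annulus by the interiors of finitely many such $B$, and keep the smallest $U$. By a partition of unity in $\tau$, it suffices to prove \eqref{eqn main} when $\psi$ is supported in one $B$. We may also assume that $R$ is large, since $|K_{R,t}|\lesssim R^p|\chi|$.

\smallskip
{\it Step 2: the kernel in phase space.} Let $r=R^{-1/2}$ and $K=K_{R,t}$. Take $W$ as in Sec.~\ref{subsec packets}, with $\varphi$ a tensor product supported in the unit ball. Then $F_i:=|W_i\overline{f_i}|$ satisfies $\|F_i\|_2=\|f_i\|_2$, and the left side of \eqref{eqn main} is at most
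\begin{equation}\label{eqn phase}
\int_{\R^{2n}}|WK(z)|\prod_{i=1}^kF_i(\pi_iz)\,dz .
\end{equation}
For large $R$, $WK(y,\zeta)$ vanishes unless $B(y,r)\subset U$. For such $y$, and $\tau\in B$, $|w|\le1$, write
\[
R\tau\cdot\Phi(y+rw)=R\tau\cdot\Phi(y)+r^{-1}(D\Phi(y)^T\tau)\cdot w+\vartheta(y,\tau,w).
\]
Because $Rr^2=1$, every $w$-derivative of $\vartheta$ is bounded uniformly in $R$. Rescale $\tau$ by $R$ in the definition of $K$, and integrate by parts in $w$, treating $e^{i\vartheta}$ as part of the amplitude. For every $N$, uniformly in $t$, this gives
\[
|WK(y,\zeta)|\lesssim_N r^{-n/2}R^p\int_B\big(1+r^{-1}|\zeta-D\Phi(y)^T\tau|\big)^{-N-p-1}d\tau .
\]
As $D\Phi(y)^T$ is injective, uniformly for $y\in U$, integration in $\tau$ gains a factor $r^p$:
\begin{equation}\label{eqn WK}
|WK(y,\zeta)|\lesssim_N r^{-n/2-p}\big(1+r^{-1}\dist(\zeta,D\Phi(y)^TB)\big)^{-N}.
\end{equation}

Let $\delta=r^{1-\kappa}$, and define
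\[
\cN:=\big\{(y,\zeta):y\in U,\ |\Phi(y)-t|\le\delta,\ \dist(\zeta,D\Phi(y)^TB)\le\delta\big\}.
\]
We check that
\begin{equation}\label{eqn tail}
\|WK\|_{L^2(\R^{2n}\setminus\cN)}\lesssim_N r^N\quad\text{for every }N .
\end{equation}
On the region where $\dist(\zeta,D\Phi(y)^TB)>\delta$, this follows from \eqref{eqn WK}, since $\delta/r=r^{-\kappa}$. What remains is a bounded region on which $|\Phi(y)-t|>\delta$. There, for large $R$, we have $|\Phi(x)-t|\ge r$ whenever $|x-y|\le r$. Hence
\[
|K(x)|=R^p\big|\chi(x)\,\widehat\psi\big(R(t-\Phi(x))\big)\big|\lesssim_N R^p(Rr)^{-N}=r^{N-2p}
\]
for these $x$, which proves \eqref{eqn tail}. By Cauchy--Schwarz, the complement of $\cN$ contributes $O(r^N)\prod\|f_i\|_2$ to \eqref{eqn phase}.

\smallskip
{\it Step 3: the main term.} Each $z\in\cN$ is within $\delta$ of some $\Gamma(y,\tau)$ with $(y,\tau)\in U\times B$ and $|\Phi(y)-t|\le\delta$. So $\cN$ has diameter at most $1$ for large $R$, and \eqref{eqn almost flat} gives
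\[
\dist(z-z',\Lambda)\le M^{-1}|z-z'|+C_1\delta,\qquad z,z'\in\cN,
\]
with $C_1=2C_0+3$. Let $\rho=M^{-j}$ satisfy $C_1\delta\le\rho<MC_1\delta$. Then $(C_\Lambda M^{\beta(\Lambda)})^j\le\rho^{-\beta-\kappa}$, so Lemma~\ref{lem BL}, with $n_*=2n$, yields
\[
\int_{\cN}\prod_iF_i(\pi_iz)\,dz\lesssim\delta^{\,n-\beta-\kappa}\prod_i\|f_i\|_2\le r^{\,n-\beta-\epsilon}\prod_i\|f_i\|_2 .
\]
By \eqref{eqn WK}, $|WK|\lesssim r^{-n/2-p}$. Thus $\cN$ contributes $O(r^{n/2-p-\beta-\epsilon})\prod\|f_i\|_2$ to \eqref{eqn phase}. Since $r=R^{-1/2}$, this proves \eqref{eqn main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm kpoint}}

For (i), choose $0<\epsilon<1$ so small that
\[
\gamma:=\frac12\Big(\sum_is_i-\frac n2-p-\beta_\Phi(x^0)\Big)-\epsilon>0.
\]
Let $U$ be as in Prop.~\ref{prop main}, and take $\chi\in C_0^\infty(U)$ with $\chi\ge0$ and $\chi(x^0)>0$. Let $\mu=\mu_1\times\cdots\times\mu_k$, and let $\nu$ be the pushforward of $\chi\mu$ under $\Phi$. This is a nonzero measure, whose support lies in the configuration set. It suffices to show that $\nu$ has a continuous density, for the set where that density is positive is then open, nonempty and contained in $\supp\nu$.

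Take an even $\psi$, supported in $\{\frac12\le|\tau|\le2\}$, with $\sum_{j\in\Z}\psi(2^{-j}\tau)=1$ for $\tau\ne0$. Then, as distributions, $\nu$ is a smooth function plus the sum over $R=2^j\ge1$ of the smooth functions
\[
\nu_R(t)=(2\pi)^{-p}\int\widehat\nu(\tau)\psi(\tau/R)e^{i\tau\cdot t}\,d\tau=(2\pi)^{-p}\int K_{R,t}\,d\mu .
\]
Let $A=1+4\sup_U\|D\Phi\|$. For $|\xi|\ge AR$, integration by parts in $x$ gives $|\widehat{K_{R,t}}(\xi)|\lesssim_NR^p|\xi|^{-N}$, uniformly in $t$. Define $f_i$ by $\widehat{f_i}=\widehat{\mu_i}\,\mathbf 1_{B(0,AR)}$. The Fourier transforms of $\mu$ and $f_1\otimes\cdots\otimes f_k$ are bounded by $1$ and agree on $B(0,AR)$. Hence
\[
\int K_{R,t}\,d\mu=\int K_{R,t}(x)\prod_if_i(x^i)\,dx+O(R^{-N})\quad\text{for every }N.
\]
By \eqref{eqn frostman}, $\prod\|f_i\|_2\lesssim R^{(n-\sum s_i)/2}$, and so \eqref{eqn main} gives $\|\nu_R\|_\infty\lesssim R^{-\gamma}$. The series converges uniformly, proving (i).

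For (ii), apply (i) to Frostman measures on the $E_i$ with $s_i$ close to $\hd(E_i)$, taking $s_i=0$ if $\hd(E_i)=0$, and to any $x^0$ in the product of their supports. \qed

\subsection{Proof of Theorem \ref{thm threepoint}}\label{subsec k3}

It suffices to show that $\beta_\Phi(x)\le q(x)/2$. Fix $\tau\ne0$, let $N_i$ be the kernel of $\pi_i$ on $\Lambda_{x,\tau}$, and consider the space
\[
\mathcal R:=\{(v^1,v^2,v^3)\in N_1\times N_2\times N_3:v^1+v^2+v^3=0\}.
\]
Given an element of $\mathcal R$, write $v^i=(u^i,\sigma_i)$. Since $u^i_i=0$ and $\sum_iu^i=0$, we can set $w_i:=u_i^{i+1}=-u_i^{i-1}$, and then $u^i_{i-1}=w_{i-1}$ and $u^i_{i+1}=-w_{i+1}$. The conditions $D\Phi\,u^i=0$ say that $w\in H_x$. By \eqref{eqn pi}, the conditions $\pi_iv^i=0$ and $\sum\sigma_i=0$ are exactly \eqref{eqn null}. As $w$ determines the $u^i$ and $\sigma_i$, we get $\dim\mathcal R\le q(x)$.

Now let $V\subset\Lambda_{x,\tau}$. The kernel of the addition map $\prod_i(V\cap N_i)\to V$ lies in $\mathcal R$, so
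\[
\dim V-\frac12\sum_{i=1}^3\dim\pi_iV=\frac12\Big(\sum_{i=1}^3\dim(V\cap N_i)-\dim V\Big)\le\frac{q(x)}2 .
\]
This completes the proof. \qed

\subsection{Comparison with partition optimization}

Split the indices into two groups with $d_L\ge d_R$, and let $\pi_L$ and $\pi_R$ be the corresponding projections on $\Lambda_{x,\tau}$. If they drop rank by at most $l$, then $\dim\ker\pi_L\le l$ and $\dim\ker\pi_R\le d_L-d_R+l$. For any $V\subset\Lambda_{x,\tau}$,
\[
\sum_i\dim\pi_iV\ge\dim\pi_LV+\dim\pi_RV\ge2\dim V-(d_L-d_R)-2l .
\]
Therefore $\frac n2+p+\beta(\Lambda_{x,\tau})\le d_L+p+l$, which is the right side of \eqref{eqn old}. The partition may depend on $(x,\tau)$. So Thm.~\ref{thm kpoint} contains \cite[Thm.~5.2]{GIT22} and its microlocal version in \cite{GIT24} whenever the loss of derivatives there comes from a corank bound, as it does in all the applications in those papers.

\section{Proofs of theorems for $k$-point configurations}\label{sec proofs k}

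\subsection{Strongly pinned volumes}

We prove Thm.~\ref{thm volumes}. As in \cite{SY23}, we look for a base whose normal is a good direction for projecting $E$. To make the base pass through $x^0$, we slice the central projection of $E$ from $x^0$.

Translate so that $x^0=0$. After permuting coordinates, there is a compact $E'\subset E$ with $\hd(E')>d-1$ on which $x_d\ne0$. Let
\[
F=\{(x_1,\dots,x_{d-1})/x_d:x\in E'\}\subset\R^{d-1}.
\]
The Lipschitz map $(w,c)\mapsto c\,(w,1)$ takes the product of $F$ with a bounded interval onto a set containing $E'$. Hence $\hd(F)>d-2\ge1$.

Let $\mathcal S$ be the set of $(\theta,c)\in\mathbb S^{d-2}\times\R$ for which $F\cap\{w:\theta\cdot w=c\}$ contains $d-1$ affinely independent points. This set is $\sigma$-compact, and it contains every $(\theta,c)$ whose slice has dimension greater than $d-3$. By the slicing theorem and Fubini's theorem, $\mathcal S$ has positive measure. So does the set of unit vectors $e=(\theta,-c)/\sqrt{1+c^2}$ with $(\theta,c)\in\mathcal S$. Since $\hd(E)>2$, \eqref{eqn PS} provides one such $e$ for which $\{e\cdot x:x\in E\}$ contains an interval.

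The $d-1$ points of the corresponding slice lift to linearly independent vectors $x^1,\dots,x^{d-1}\in E$, all orthogonal to $e$. Then $\det[x^1,\dots,x^{d-1},x]$ is a fixed nonzero multiple of $e\cdot x$, and the theorem follows. \qed

\subsection{Generic configurations and sharpness}

We prove Thm.~\ref{thm generic}. Part (ii) is a case of Thm.~\ref{thm kpoint}(ii). Parts (i) and (iii) both use the following example.

Choose a loopless $d$-regular multigraph on $\{1,\dots,k\}$ containing the cycle $1,2,\dots,k,1$. For even $d$, take $d/2$ copies of the cycle. For odd $d$, when $k$ is even, take $(d-1)/2$ copies and a perfect matching. Label the $d$ coordinates of $x^i$ by the edges at $i$. Each edge $e$ then labels two coordinates, $a_e$ and $b_e$, one at each of its ends. Fix one copy of the cycle, let $e_0$ be its edge from $k$ to $1$, and set
\[
\Phi_0(x)=a_{e_0}+b_{e_0}+\sum_{e\ne e_0}a_eb_e .
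\]

{\it The defect at the origin.} Take $\tau=1$, and write $\dot a_e,\dot b_e$ for the components of $u$. The constraint on $u$ is $\dot a_{e_0}+\dot b_{e_0}=0$. So $\Lambda_{0,1}$ has two coordinates for each edge: $(\dot a_{e_0},\sigma)$ for $e_0$, and $(\dot a_e,\dot b_e)$ for $e\ne e_0$. By \eqref{eqn pi}, up to signs and order, $\pi_i$ is the projection onto the coordinates of the edges at $i$. Thus every coordinate is retained by exactly two of the $\pi_i$.

Given a subspace $V$, pick $\dim V$ coordinates which are linearly independent on $V$. Then $\dim\pi_iV$ is at least the number of these retained by $\pi_i$. Hence $\sum\dim\pi_iV\ge2\dim V$, and $\beta_{\Phi_0}(0)=0$. The same argument applies to complex subspaces.

\smallskip
{\it Proof of (i).} The maps \eqref{eqn pi} with $\tau=1$, and the constraint on $u$, depend polynomially on the gradient and Hessian $J$ of $\Phi$. Allow $J$ to be complex, and fix integers $m,m_1,\dots,m_k$ with $2m>\sum m_i$. Consider the pairs $(J,V)$, where $V\subset\mathbb C^{n+1}$ is an $m$-dimensional subspace on which the constraint holds and each $\pi_i$ has rank at most $m_i$. These pairs form a Zariski closed set. Since the Grassmannian is projective, the set of $J$ which occur is also Zariski closed.

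Let $\mathcal Z$ be the union of these finitely many sets of $J$, together with those $J$ whose gradient part is zero. Every real $J\notin\mathcal Z$ is nondegenerate. The derivatives of $\Phi_0$ at the origin lie outside $\mathcal Z$, so the real points of $\mathcal Z$ form a closed, nowhere dense set. This proves (i).

\smallskip
{\it Proof of (iii).} By the last paragraph, $\Phi_0$ is nondegenerate near the origin. Multiplying $a_{e_0},b_{e_0}$ by $c^2$ and the other coordinates by $c>0$ multiplies $\Phi_0$ by $c^2$, and so preserves the defect. Hence $\Phi_0$ is nondegenerate everywhere.

The sets come from Falconer's lattice construction \cite{Fal85}, in an anisotropic form like that of Iosevich and Senger \cite{IS16}. Assign an exponent $\alpha\in(0,1]$ to each coordinate as follows.
\begin{itemize}
\item Both ends of $e_0$ get $1$.
\item On the fixed cycle, the edge from $i$ to $i+1$, for $1\le i<k$, gets $i/k$ at $i$ and $1-i/k$ at $i+1$.
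\item All other coordinates get $1/2$.
\end{itemize}
The two exponents of any edge $e\ne e_0$ sum to $1$, and the exponents at any vertex sum to $\frac d2+\frac1k$.

Fix $\epsilon>0$, and let $Q_j$ be a rapidly increasing sequence of $2k$-th powers of integers, so that each $Q_j^\alpha$ is an integer. If the growth is fast enough, then for each of our exponents the compact set
\[
A_\alpha=\big\{y\in[0,1]:\dist(y,Q_j^{-\alpha}\Z)\le Q_j^{-1-\epsilon}\text{ for all }j\big\}
\]
has Hausdorff dimension $\alpha/(1+\epsilon)$; see \cite[Thm.~8.15]{FalBook}. Let $E_i$ be the product of the $A_\alpha$ over the coordinates of $x^i$. Then
\[
\hd(E_i)\ge(1+\epsilon)^{-1}\Big(\frac d2+\frac1k\Big).
\]
On $E_1\times\cdots\times E_k$, every term of $\Phi_0$ is bounded and lies within $O(Q_j^{-1-\epsilon})$ of $Q_j^{-1}\Z$. So $\Delta_{\Phi_0}(E_1,\dots,E_k)$ has measure $O(Q_j^{-\epsilon})$ for every $j$, and is a null set. Taking $\epsilon$ small proves (iii). \qed

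\begin{remark}
The term $\beta$ in \eqref{eqn new} is sharp as well. Adjoin $l$ coordinates on which $\Phi_0$ does not depend, and let them range over $[0,1]$. Each gives a coordinate on $\Lambda$ which is retained by just one $\pi_i$, so the defect becomes $l/2$. Both sides of \eqref{eqn new} increase by $l$, and the configuration set is unchanged.
\end{remark}

\section{Final comments}\label{sec comments}

The thresholds in Thms.~\ref{thm areas}(iii), \ref{thm volumes} and \ref{thm generic} are sharp. For areas of triangles, the natural conjecture is that $\hd(E)>1$ suffices. We have neither proved nor disproved this: the best threshold is now known only to lie in $[1,4/3]$. By Thm.~\ref{thm generic}(iii) with $k=3$ and $d=2$, the value $4/3$ is exact for the class of nondegenerate planar three-point configurations. Any further progress on areas must therefore use more than nondegeneracy.

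There is a discrete parallel, which we offer only as a heuristic. A set of $N=\delta^{-s}$ points should have about $N^3\delta$ triangles with area within $\delta$ of a given value. At $s=4/3$ this is $N^{9/4}$, which is the exponent of Apfelbaum and Sharir \cite{AS10} for unit-area triangles. The bound $O(N^{20/9})$ of Raz and Sharir \cite{RS17} corresponds to $s=9/7$, while $s=1$ corresponds to an essentially quadratic bound.

Finally, the defect depends on only two derivatives of $\Phi$. For linear FIOs, higher order conditions such as folds give smaller losses than the corank alone predicts. It would be of interest to have a multilinear analogue, in particular for three points in odd dimensions, where $H_x$ has odd dimension and so $q(x)\ge1$.

\end{document}
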